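\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\RP}{\mathbf{R}\mathrm{P}^2}

\begin{document}

\title{Connections with prescribed Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ricci tensors of connections, with or without torsion, are characterized on every manifold. Derdzinski's theorem on closed surfaces with skew-symmetric Ricci tensor is a special case. Another consequence is that all manifolds of dimension greater than two carry Ricci-flat torsionfree connections.
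\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the global solvability of the equation
\begin{equation}\label{ric}
\Ric(\nabla)=\rho
\end{equation}
for a connection $\nabla$ on a manifold $M$, where the twice-covariant tensor field $\rho$ is given and need not be symmetric.

Local solutions of (\ref{ric}) were studied by Gasqui \cite{Ga}; see also DeTurck \cite{DT}. Opozda and Mikulski \cite{OM}, building on work of Du\v sek and Kowalski \cite{DK}, described all real-analytic local solutions. They showed that a real-analytic $\rho$ is locally the Ricci tensor of a torsionfree connection if and only if its skew-symmetric part is closed. Globally that part must be exact, as they also note.

Further obstructions occur on closed surfaces. Milnor \cite{Mi} proved that $\rho=0$ forces the Euler characteristic $\chi$ to vanish. Bla\v zi\'c and Bokan \cite{BB} reached the same conclusion for torsionfree connections with skew-symmetric $\rho$ and a parallel almost complex structure. Derdzinski \cite[Theorem 5.1]{De} removed both extra assumptions: if (\ref{ric}) is solvable on a closed surface and $\rho$ is skew-symmetric, then $\chi=0$ and $\rho$ is exact. Seidel \cite[Section 4]{Se} treats a one-sided version of Milnor's inequality, for $\mathfrak{sl}(2,\bbR)$-connections with nonnegative curvature.

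We decide when (\ref{ric}) is solvable, for all $M$ and all smooth $\rho$ (Theorem~\ref{main}). A torsionfree solution exists if and only if the skew-symmetric part of $\rho$ is exact and, in the case of a closed surface with $\chi\ne0$, some value $\rho(v,v)$ has the sign of $\chi$. Allowing torsion makes no difference on surfaces, and removes all obstructions in higher dimensions. For skew-symmetric $\rho$ this gives Derdzinski's theorem, its converse, and their extension to all manifolds (Corollary~\ref{skew}).

Necessity of the sign condition is shown in Section~\ref{nec} by an index argument of the kind used in \cite{Se}, and we do not claim that argument as new. Our contribution is the existence of solutions. Section~\ref{open} treats noncompact manifolds by means of ordinary differential equations. Sections~\ref{reg} and~\ref{high} treat closed manifolds of dimension $n\ge3$, using rapid oscillations as in convex integration \cite{Gr}. Closed surfaces occupy Sections~\ref{diff}--\ref{surf}. There we borrow from Kazdan and Warner \cite{KW} the idea of combining the action of diffeomorphisms with a perturbation theorem in a weak topology. Finally, Section~\ref{tors} deals with torsion for $n\ge3$.

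\section{Preliminaries}\label{prel}

Manifolds are connected, without boundary, and of dimension $n\ge2$, except for auxiliary ones. All data are of class $C^\infty$. A \emph{$2$-tensor} is a twice-covariant tensor field, $\rho^*$ is the transpose of $\rho$, and $dx^2=dx\otimes dx$. With $\nabla_{\partial_j}\partial_k=\Gamma^i_{jk}\partial_i$ and summation over repeated indices,
\begin{equation}\label{coord}
\Ric_{jk}=\partial_i\Gamma^i_{jk}-\partial_j\Gamma^i_{ik}+\Gamma^i_{is}\Gamma^s_{jk}-\Gamma^i_{js}\Gamma^s_{ik}.
\end{equation}
For $(1,2)$-tensors $A,B$ we set $(\tr A)_k=A^i_{ik}$, $(\dv A)_{jk}=\nabla_iA^i_{jk}$ and $(A\cdot B)_{jk}=A^i_{js}B^s_{ik}$. We call $A$ \emph{traceless} if $\tr A=0$, and \emph{symmetric} if $A^i_{jk}=A^i_{kj}$. If $\nabla$ is torsionfree,
\begin{equation}\label{change}
\Ric(\nabla+A)=\Ric(\nabla)+\dv A-\nabla\tr A+(\tr A)\circ A-A\cdot A.
\end{equation}
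Thus, adding a symmetric $A$ changes $\Ric-\Ric^*$ by $-d\tr A$. Any $1$-form $\tau$ is the trace of the symmetric tensor $[\tau]=(\tau\otimes\Id+\Id\otimes\tau)/(n+1)$. Comparison with a Levi-Civita connection now shows that
\begin{equation}\label{exact}
\text{the forms }\Ric-\Ric^*\text{ of torsionfree connections are precisely the exact $2$-forms.}
\end{equation}

On a surface with coordinates $(x,y)=(x^1,x^2)$ we will use torsionfree connections with
\begin{equation}\label{symb}
\Gamma^1_{11}=p,\quad\Gamma^2_{11}=a,\quad\Gamma^1_{12}=c,\quad\Gamma^2_{12}=q,\quad\Gamma^1_{22}=0,\quad\Gamma^2_{22}=\gamma.
\end{equation}
For these, with subscripts $x,y$ denoting partial derivatives, (\ref{coord}) reads
\begin{equation}\label{four}
\begin{aligned}
\Ric_{11}&=a_y+(\gamma-c)a-q_x+(p-q)q,&\quad\Ric_{12}&=q_y+cq-\gamma_x,\\
\Ric_{22}&=-c_y+(\gamma-c)c,&\Ric_{21}&=-p_y+cq+c_x.
\end{aligned}
\end{equation}

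\section{The main theorem}

\begin{thm}\label{main}
Let $\rho$ be a $2$-tensor on a manifold $M$ of dimension $n\ge2$. Then $\rho$ is the Ricci tensor of a torsionfree connection on $M$ if and only if
\begin{enumerate}
\item[(a)] the $2$-form $\rho-\rho^*$ is exact, and
\item[(b)] in the case where $M$ is a closed surface with Euler characteristic $\chi\ne0$, one has $\chi\,\rho(v,v)>0$ for some tangent vector $v$.
\end{enumerate}
If $n=2$, the same conditions characterize the Ricci tensors of arbitrary connections. If $n\ge3$, every $2$-tensor is the Ricci tensor of some connection.
\end{thm}

The proof takes up the rest of the paper. The following special case contains \cite[Theorem 5.1]{De}.

\begin{cor}\label{skew}
On a closed surface with $\chi\ne0$, no connection has skew-symmetric Ricci tensor. On every other manifold, the skew-symmetric Ricci tensors of torsionfree connections are precisely the exact $2$-forms. In particular, every other manifold carries a Ricci-flat torsionfree connection.
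\end{cor}

\section{Necessity of the two conditions}\label{nec}

In view of (\ref{exact}), only surfaces need to be considered.

\begin{lem}
The Ricci tensor $\rho$ of any connection on a surface satisfies {\rm(a)} and {\rm(b)}.
\end{lem}

\begin{proof}
On a surface the curvature $R(u,w)=[\nabla_u,\nabla_w]-\nabla_{[u,w]}$ is given by $R(u,w)v=\rho(w,v)u-\rho(u,v)w$. Hence $\rho^*-\rho=\tr R$ is the curvature form of a real line bundle, and so it is exact.

For (b) we may assume that the surface is closed and oriented, and fix a Riemannian metric with area form $\Omega$ and complex structure $J$. Replacing $\nabla$ by $\nabla+\xi\otimes\Id$, for a suitable $1$-form $\xi$, we make $\Omega$ parallel without changing the values $\rho(v,v)$. For any vector field $v$, the $1$-form $\Omega(v,\nabla v)$ then has the exterior derivative $(2\det\nabla v-\rho(v,v))\Omega$. Therefore
\begin{equation}\label{boch}
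\int\rho(v,v)\,\Omega=2\int(\det\nabla v)\,\Omega.
\end{equation}
The $J$-antilinear part and the $J$-linear part of $\nabla v$ define real-linear Cauchy--Riemann operators, in the tangent bundle and in its conjugate, respectively. By the Riemann--Roch theorem, such an operator in a line bundle of degree $d$ has real index $\chi+2d$ \cite[Appendix C]{MS}. The two indices are thus $3\chi$ and $-\chi$.

Consequently, there exists $v\not\equiv0$ such that $\nabla v$ is $J$-linear if $\chi>0$, and $J$-antilinear if $\chi<0$. In both cases $\chi\det\nabla v>0$ wherever $\nabla v\ne0$. As $\chi\ne0$, the field $v$ is not parallel, and (b) follows from (\ref{boch}).
\end{proof}

\section{Noncompact manifolds}\label{open}

Consider a product $Y\times I$, where $I$ is an open interval containing $0$, with the coordinate $y=x^n$. The indices $a,b,e$ refer to coordinates in $Y$. We call a connection on $Y\times I$ \emph{adapted} if $\Gamma^a_{nn}=0$.

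\begin{lem}\label{ode}
Let $\nabla'$ be an adapted torsionfree connection on $Y\times I$, and let $\rho$ be a $2$-tensor such that $\rho-\Ric(\nabla')$ is symmetric. Then {\rm(\ref{ric})} has a torsionfree solution $\nabla$ with $\tr(\nabla-\nabla')=df$ for some function $f$. Moreover, $\nabla=\nabla'$ and $f=0$ on every open set $Y'\times I'$ on which $\Ric(\nabla')=\rho$, where $I'$ is an interval containing $0$.
\end{lem}

\begin{proof}
An adapted torsionfree connection consists of the following $y$-dependent objects on $Y$: a function $\gamma=\Gamma^n_{nn}$, tensors $C^a_b=\Gamma^a_{nb}$, $q_a=\Gamma^n_{na}$, $H_{ab}=\Gamma^n_{ab}$, and a connection $G^e_{ab}=\Gamma^e_{ab}$. Setting $T_a=\partial_bC^b_a+G^e_{eb}C^b_a-G^e_{ab}C^b_e$, we get from (\ref{coord})
\begin{align*}
\Ric_{nn}&=-\partial_y\tr C+\gamma\tr C-\tr C^2,\\
\Ric_{an}&=\partial_yq_a+q_a\tr C+T_a-\partial_a(\gamma+\tr C),\\
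\Ric_{na}&=-\partial_yG^b_{ba}+q_a\tr C+T_a,\\
\Ric_{ab}&=\partial_yH_{ab}+(\gamma+\tr C)H_{ab}-H_{ae}C^e_b-H_{be}C^e_a+(\text{terms without }H).
\end{align*}
We look for $\nabla$ with $\gamma=\gamma'+u$, $C=C'+u\,\Id$, $G=G'+[\eta]$, and arbitrary $q,H$, requiring that $\nabla=\nabla'$ at $y=0$.

The equation $\Ric_{nn}=\rho_{nn}$ is a linear ordinary differential equation for $u$, since the terms with $u^2$ cancel. Once $u$ is known, the next two equations form a linear system of ordinary differential equations for $(q,\eta)$. The symmetric part of the last one is then such a system for $H$. All of them have unique solutions on $Y\times I$.

Now $\Ric(\nabla)-\rho$ is skew-symmetric, so that it equals $-d\tau/2$ for $\tau=\tr(\nabla-\nabla')$, and it annihilates $\partial_y$. It is therefore the pullback of its restriction to $y=0$, where $\tau$ vanishes. Hence $\Ric(\nabla)=\rho$ and $\tau=df$, with $f=0$ at $y=0$. The last claim follows from uniqueness.
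\end{proof}

\begin{thm}\label{noncpt}
On a noncompact manifold, {\rm(a)} implies that {\rm(\ref{ric})} has a torsionfree solution.
\end{thm}

\begin{proof}
By (\ref{exact}), we may fix a torsionfree $\nabla^0$ such that $\rho-\Ric(\nabla^0)$ is symmetric. A \emph{solution near} a compact set $K$ will mean the germ along $K$ of a pair $(\nabla,f)$, with $\nabla$ torsionfree, $\Ric(\nabla)=\rho$ and $\tr(\nabla-\nabla^0)=df$. Write $\nabla=\nabla^0+[df]+A$ and multiply $f$ and $A$ by a cutoff function. This extends the germ to a pair $(\nabla',f')$ on $M$ which still has $\tr(\nabla'-\nabla^0)=df'$. Solutions can be continued in two ways.

First, let $\Delta$ be a compact embedded disk of dimension less than $n$, with $\Delta\cap K=\partial\Delta$. It lies in a hypersurface $Y$, and $\nabla'$-geodesics transverse to $Y$ identify a neighborhood of $\Delta$ with a product $Y\times I$ on which $\nabla'$ is adapted. Lemma~\ref{ode} yields a solution near $\Delta$ that agrees with the given one near $\Delta\cap K$. Together they form a solution near $K\cup\Delta$.

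Secondly, let $K$ be a compact domain, and let $K'$ arise from $K$ by adding a collar. Choose a product structure $\partial K\times I$ on a neighborhood of the collar, with $y=0$ on $\partial K$, such that the $y$-lines are $\nabla'$-geodesics near $\partial K$. Replacing the components $\Gamma^a_{nn}$ of $\nabla'$ by $0$ changes neither the trace of $\nabla'-\nabla^0$ nor the germ of $\nabla'$ along $\partial K$. Lemma~\ref{ode} now continues the solution to $K'$.

A noncompact manifold has a proper Morse function, bounded below, without critical points of index $n$ \cite{Ph}, and we may assume that its critical values are distinct. One passes from a sublevel set to a later one by finitely many steps of the following kind: attach a disk $\Delta$ as above, take an arbitrarily small regular neighborhood, and add a collar. Starting from the empty set, we obtain compatible solutions near all members of an exhaustion of $M$.
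\end{proof}

\section{Regular connections}\label{reg}

Let $\nabla$ be a torsionfree connection on a closed manifold $M$. We regard $\dv$ as an operator from traceless symmetric $(1,2)$-tensors to symmetric $2$-tensors. Its formal adjoint $\dv^*$ is taken relative to any Riemannian metric. Integration by parts identifies the kernel of $\dv^*$ with the space of symmetric twice-contravariant tensor densities $S$ such that
\begin{equation}\label{adj}
\nabla_iS^{jk}=\delta^j_iw^k+\delta^k_iw^j\quad\text{for some }w.
\end{equation}
This is a form of the metrizability equation of projective geometry \cite{EM}. The symbol of $\dv^*$ is injective: if $\zeta\ne0$ and $\zeta_iS^{jk}=\delta^j_iw^k+\delta^k_iw^j$, contraction with a nonzero vector in the kernel of $\zeta$ gives $w=0$, and so $S=0$. Hence $\dv\dv^*$ is elliptic.

We call $\nabla$ \emph{regular} if (\ref{adj}) has no nonzero solution on $M$. Then $\|\sigma\|\le C\|\dv^*\sigma\|$ in $L^2$, which shows that regularity survives $C^0$-small changes of $\nabla$. We denote by $\cR$ the set of Ricci tensors of regular torsionfree connections. It is invariant under diffeomorphisms.

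\begin{lem}\label{generic}
Any torsionfree connection on $M$ can be made regular by adding an arbitrarily $C^1$-small traceless symmetric tensor, supported in a prescribed nonempty open set.
\end{lem}

\begin{proof}
Equation (\ref{adj}) has the following consequence.
\begin{itemize}
\item[$(*)$] If a covector field $\eta$ is parallel along a geodesic and annihilates its velocity, then the density $S(\eta,\eta)$ is parallel along it.
\end{itemize}
A nonzero quadratic form vanishes on at most two hyperplanes. Hence $S=0$ at a point whenever geodesics issuing from it in three pairwise independent directions reach zeros of $S$. Applying this in convex neighborhoods, we obtain two facts about solutions on a connected open set. A nonzero solution cannot vanish on an open subset, and a solution is determined by its values at three suitable points. The solution space thus has dimension at most $m=3n(n+1)/2$.

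In the prescribed open set choose small closed balls $B_1,\dots,B_m$ in normal coordinates, with disjoint concentric neighborhoods. Let $W_i=M\smallsetminus(B_{i+1}\cup\dots\cup B_m)$. We modify the connection successively in the interiors of $B_1,\dots,B_m$, and let $V_i$ be the solution space on $W_i$ after the $i$th step. Restriction gives $V_i\subset V_{i-1}$. It suffices to make this inclusion proper whenever $V_{i-1}\ne0$.

Let $0\ne S\in V_{i-1}$. Consider geodesic segments close to a slightly extended diameter of $B_i$. Their initial velocities fill an open set. So one of them has $S(\eta,\eta)\ne0$ for some $\eta$ at its initial point annihilating the velocity. Near a point of this segment interior to $B_i$, choose coordinates in which the segment is the $x^n$ axis, and a bump function $f\ge0$ that is positive at that point. Define a traceless symmetric tensor by $A^a_{nb}=A^a_{bn}=f\delta^a_b$ for $a,b<n$, and $A^n_{nn}=(1-n)f$, the other components being $0$.

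For $\nabla+sA$, the segment is still a geodesic up to parametrization. Parallel transport of densities along it is unchanged, while that of $\eta$ is multiplied by $\exp(s\int f\,dx^n)$. Both endpoints lie in $W_{i-1}$, where $S$ is given. By $(*)$, $S$ extends to a solution on $W_i$ for at most one value of $s$. Any other small $s$ will do.
\end{proof}

We call a sequence of tensor fields \emph{negligible} if it is uniformly bounded and tends to $0$ in the sense of distributions.

\begin{lem}\label{pert}
Let $\nabla$ be regular. Suppose that the sequences $A_\lambda$ and $\sigma_\lambda=\rho_\lambda-\Ric(\nabla+A_\lambda)$ are symmetric and negligible. Then, for large $\lambda$, there are traceless symmetric tensors $B_\lambda$, tending uniformly to $0$, with $\Ric(\nabla+A_\lambda+B_\lambda)=\rho_\lambda$.
\end{lem}

\begin{proof}
By (\ref{change}), we need to solve $\dv B=\sigma_\lambda+A_\lambda*B+B\cdot B$, where $A*B=A\cdot B+B\cdot A-(\tr A)\circ B$. Fix $p>n$ and $0<\alpha<1-n/p$. By elliptic theory, the right inverse $P=\dv^*(\dv\dv^*)^{-1}$ of $\dv$ maps $L^p$ to $W^{1,p}$ and $C^{k,\alpha}$ to $C^{k+1,\alpha}$. In particular, $P:L^p\to C^\alpha$ is compact, and so it sends negligible sequences to sequences tending to $0$ in $C^\alpha$.

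The operators $B\mapsto P(A_\lambda*B)$ on $C^\alpha$ tend to $0$ in norm. Indeed, if $B_\lambda$ is bounded in $C^\alpha$, each of its subsequences has a uniformly convergent subsequence, along which $A_\lambda*B_\lambda$ is negligible. Therefore, for any small $\delta>0$ and all large $\lambda$, the mapping
\[
B\mapsto P(\sigma_\lambda+A_\lambda*B+B\cdot B)
\]
is a contraction of the ball of radius $\delta$ about $0$ in $C^\alpha$. Its fixed point is smooth, since $P$ gains one derivative.
\end{proof}

\begin{cor}\label{weak}
Let $\rho\in\cR$. Suppose that $\rho_\lambda-\rho$ is negligible and $(\rho_\lambda-\rho)-(\rho_\lambda-\rho)^*=d\tau_\lambda$, where the $1$-forms $\tau_\lambda$ are bounded in $C^1$ and tend uniformly to $0$. Then $\rho_\lambda\in\cR$ for large $\lambda$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{pert} to $A_\lambda=-[\tau_\lambda]$. The resulting connections converge uniformly to a regular one, and so they are eventually regular.
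\end{proof}

\section{Closed manifolds of higher dimensions}\label{high}

\begin{thm}\label{highdim}
On a closed manifold of dimension $n\ge3$, {\rm(a)} implies that {\rm(\ref{ric})} has a torsionfree solution.
\end{thm}

\begin{proof}
By (\ref{exact}) and Lemma~\ref{generic}, there is a regular $\nabla$ such that $\sigma=\Ric(\nabla)-\rho$ is symmetric. A partition of unity and polarization express $\sigma$ as a finite sum $\sum_lh_l\,du_l^2$, where $h_l$ has compact support in a chart with the first coordinate $x^1=u_l$. In that chart let
\[
E=\tfrac12h_l\,\partial_2\otimes dx^3+f\,\partial_3\otimes dx^2,\qquad (A^{(l)})^i_{jk}=\delta^1_jE^i_k+\delta^1_kE^i_j,
\]
with $f$ compactly supported and equal to $1$ on the support of $h_l$. The tensor $A^{(l)}$ is symmetric and traceless, and
\begin{equation}\label{wave}
du_l\circ A^{(l)}=0,\qquad A^{(l)}\cdot A^{(l)}=(\tr E^2)\,du_l^2=h_l\,du_l^2.
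\end{equation}
Choose constants $k_l>0$ increasing so fast that, for $l\ne m$, the forms $k_l\,du_l\pm k_m\,du_m$ have no zeros on the intersection of the supports of $A^{(l)}$ and $A^{(m)}$. Set
\[
A_\lambda=\sqrt2\,\sum_l\cos(\lambda k_lu_l)\,A^{(l)}.
\]
By (\ref{wave}) and the Riemann--Lebesgue lemma, the sequences $A_\lambda$, $\dv A_\lambda$ and $A_\lambda\cdot A_\lambda-\sigma$ are negligible. By (\ref{change}), so is $\rho-\Ric(\nabla+A_\lambda)$. Lemma~\ref{pert}, with $\rho_\lambda=\rho$, completes the proof.
\end{proof}

\section{The action of diffeomorphisms on surfaces}\label{diff}

In this section $M$ is a closed surface, $\ve=\pm1$, and $D\subset M$ is an open coordinate disk. A $2$-tensor $\rho$ is \emph{$\ve$-definite} at a point if $\ve\rho(v,v)>0$ for all $v\ne0$ there. The term \emph{$\ve$-semidefinite} has the analogous meaning.

\begin{lem}\label{shear}
Let $x,y$ be linear coordinates in $D$, and let $X=f\partial_y$ have compact support in $D$. If $\rho+\rho(X,X)\,dx^2\in\cR$, then $\rho\in\cR$.
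\end{lem}

\begin{proof}
Let $\Phi_\lambda$ move the point $(x,y)$ along the flow of $X$ for the time $\sqrt2\,\lambda^{-1}\sin\lambda x$. It preserves each line $x=\mathrm{const}$, and defines a diffeomorphism of $M$. Also, $\Phi_\lambda$ tends uniformly to the identity, and
\[
d\Phi_\lambda=\Id+\sqrt2\cos(\lambda x)\,X\otimes dx+O(1/\lambda).
\]
Hence $\Phi_\lambda^*\rho-\rho-\rho(X,X)\,dx^2$ is negligible. On $D$ we have $\rho-\rho^*=d(h\,dx)$ for some function $h$, and $\Phi_\lambda^*$ changes this form by $d\tau_\lambda$ with $\tau_\lambda=(h\circ\Phi_\lambda-h)\,dx$. Corollary~\ref{weak} gives $\Phi_\lambda^*\rho\in\cR$ for large $\lambda$, and so $\rho\in\cR$.
\end{proof}

\begin{lem}\label{semi}
Let $\rho$ be $\ve$-definite on $D$, and let $\sigma$ be symmetric, $\ve$-semidefinite, and compactly supported in $D$. If $\rho+\sigma\in\cR$, then $\rho\in\cR$.
\end{lem}

\begin{proof}
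Freezing the coefficients of $\sigma$, with the aid of a fine partition of unity consisting of squares, we approximate $\sigma$ uniformly by finite sums $\ve\sum_lf_l^2\,du_l^2$. Here the $u_l$ are nonzero linear functions and the $f_l$ have compact supports in $D$. By Corollary~\ref{weak}, we may assume that $\sigma$ is such a sum, and by induction that $\sigma=\ve f^2dx^2$. Now apply Lemma~\ref{shear} to $X=f\,[\ve\rho(\partial_y,\partial_y)]^{-1/2}\partial_y$.
\end{proof}

\section{Connections depending on a large parameter}\label{large}

Let $W$ be a surface with an atlas whose transition mappings have the form $(x,y)\mapsto(\pm x+\mathrm{const},\,y+\mathrm{const})$. Then $\partial_y$ and $g=dx^2+dy^2$ are globally defined. Locally defined functions that change sign together with $x$ are called \emph{odd}. Formula (\ref{symb}) defines a connection on $W$ if $a,c,\gamma$ are functions and $p,q$ are odd functions. By \emph{orbits} we mean those of $\partial_y$. We fix a compact set $N\subset W$ such that
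\begin{equation}\label{exit}
\text{every forward orbit starting in $N$ leaves $N$.}
\end{equation}

\begin{lem}\label{transp}
There is a compact set $N'\subset W$, containing $N$, with the following property. Given a function $k$, and a function (or odd function) $h$, there is a function (or odd function) $w$ supported in $N'$ such that $w_y+kw=h$ on $N$. It vanishes at all points whose backward orbits miss the support of $h$. With norms taken over $N'$, and constants independent of $h$ and $k$,
\begin{enumerate}
\item[(i)] if $k=0$, then $\|w\|_{C^m}\le C_m\|h\|_{C^m}$ for all $m$,
\item[(ii)] if $k\ge-1$, then $|w|+|w_y+kw|\le C\|h\|_{C^0}$ and $|w_x|\le C(1+\|k_x\|_{C^0})\|h\|_{C^1}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{exit}), each point of $N$ is interior to an embedded compact coordinate rectangle which has a top strip disjoint from $N$. Finitely many of their interiors cover $N$; let $N'$ be the union of these rectangles. Choose functions $\theta_i$, supported in the interior of the $i$th rectangle and below its top strip, with $\sum_i\theta_i=1$ on $N$. Let $\psi_i(y)$ equal $1$ below the top strip and $0$ near the top side. If $y_i$ is the level of the bottom side, set
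\[
w_i(x,y)=\int_{y_i}^y\exp\Big(-\int_s^yk(x,s')\,ds'\Big)(\theta_ih)(x,s)\,ds,\qquad w=\sum_i\psi_iw_i.
\]
Then $w_y+kw=h\sum_i\theta_i+\sum_i\psi_i'w_i$, and all the claims follow from these formulae.
\end{proof}

Now let $U$ be a function and $Q$ an odd function on $W$. Let a $1$-form $\xi^t$ and a function $v^t$ depend smoothly on $1/t\in[0,1]$, with $d\xi^t$ independent of $t$. Their values at $1/t=0$ are denoted by $\xi$ and $v$. Consider the connections (\ref{symb}) with
\begin{equation}\label{fam}
a=t+v^t,\quad c=t+\frac{\xi^t_2}2+\frac Ut,\quad\gamma=t+\frac{\xi^t_2}2-\frac Ut,\quad p=\xi^t_1-\frac Qt,\quad q=\frac Qt.
\end{equation}
By (\ref{four}), they have $\Ric^*-\Ric=d\xi$, and $\Ric=r+O(1/t)$ in every $C^m$ norm on compact sets, where
\begin{equation}\label{lim}
r_{11}=v_y-2U,\quad r_{22}=-2U-\tfrac12\partial_y\xi_2,\quad r_{12}=Q-\tfrac12\partial_x\xi_2,\quad r^*-r=d\xi.
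\end{equation}

\begin{lem}\label{corr}
For large $t$, the connections {\rm(\ref{fam})} can be modified within $N'$ so that they remain torsionfree with $\Ric^*-\Ric=d\xi$, while $\Ric=r$ on $N$ and $\Ric\to r$ uniformly on $N'$ as $t\to\infty$. No modification is made on any open set that is invariant under the backward flow and on which $\Ric=r$ already holds.
\end{lem}

\begin{proof}
We apply Lemma~\ref{transp} three times. In each step $\Ric$ denotes the Ricci tensor of the current connection, and its change is read off from (\ref{four}). None of the steps changes $\Ric^*-\Ric$.

First solve $f_y=(r_{22}-\Ric_{22})/c$ on $N$. Then $f=O(t^{-2})$ in every $C^m$ norm. Add $f_x$ to $p$ and $f_y$ to $\gamma$. This changes $\Ric_{22}$ by $cf_y$, both $\Ric_{12}$ and $\Ric_{21}$ by $-f_{xy}$, and $\Ric_{11}$ by $af_y+qf_x$. All changes are $O(1/t)$ in every $C^m$ norm, and now $\Ric_{22}=r_{22}$ on $N$.

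Next solve $w_y+cw=r_{12}-\Ric_{12}$ on $N$. Since $c>0$ and $c_x=O(1)$, the quantities $w$, $w_x$ and $w_y+cw$ are $O(1/t)$. Add $w$ to $q$ and subtract it from $p$. This leaves $\Ric_{22}$ unchanged, changes $\Ric_{12}$ and $\Ric_{21}$ by $w_y+cw$, and changes $\Ric_{11}$ by $-w_x+(p-3q)w-2w^2=O(1/t)$. Now $\Ric_{12}=r_{12}$ and $\Ric_{21}=r_{21}$ on $N$.

Finally solve $u_y+(\gamma-c)u=r_{11}-\Ric_{11}$ on $N$, noting that $\gamma-c=O(1/t)$, and add $u$ to $a$. Only $\Ric_{11}$ changes, by $u_y+(\gamma-c)u=O(1/t)$, and it becomes equal to $r_{11}$ on $N$. The last claim holds because $f,w,u$ all vanish on a set of the kind described.
\end{proof}

\section{Closed surfaces}\label{surf}

Let $M$ be a closed surface, and let $\ve=\pm1$ satisfy $\ve\chi\ge0$. On a M\"obius band we use coordinates $(\theta,z)$, subject to the identification $(\theta,z)\sim(\theta+\pi,-z)$.

\begin{lem}\label{model}
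Let $\rho$ satisfy {\rm(a)} and vanish near the closure of a coordinate disk $D$. If $M=\RP$, suppose also that $\rho=b(\theta)\,d\theta^2$ on a closed M\"obius band disjoint from that closure. Then some torsionfree connection has the Ricci tensor $\rho+\sigma$, where $\sigma$ is symmetric, $\ve$-semidefinite, compactly supported in $D$, and $\ve$-definite somewhere.
\end{lem}

\begin{proof}
Choose $\xi$ with $d\xi=\rho^*-\rho$ and $\xi=0$ on $D$.

\smallskip
\emph{Step 1: coordinates.} We define $W$ and $N$ as in Section~\ref{large}, and an open set $O\subset M$ with closure in $D$.

If $\chi\le0$, then $M$ has a nonzero harmonic $1$-form for any Riemannian metric. Let $W$ be the complement of its finite zero set. Locally the form equals $dy$, and we let $x$ be a harmonic conjugate of $y$. Near each zero, $x+iy$ is a $k$th power of a complex coordinate, with $k\ge2$. If $\chi=0$ there are no zeros, by the Poincar\'e--Hopf theorem.

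Let $\Delta$ be a union of small disjoint closed round disks about the zeros. A forward orbit starting outside the interior of $\Delta$ either enters that interior or crosses a short segment $y=\mathrm{const}$ disjoint from $\Delta$. By compactness, finitely many segments suffice, and small vertical shifts make them pairwise disjoint. Transporting the whole structure by a diffeomorphism, we may assume that $\Delta$ and the segments lie in $D$. Let $O$ be a small neighborhood of their union, and set $N=M\smallsetminus O$.

If $M=S^2$, let $W$ be the complement of two points of $D$, identified with $(\bbR/2\pi\bbZ)\times\bbR$ so that $\{|y|\ge1\}\subset D$. Let $N=\{|y|\le1\}$ and $O=M\smallsetminus N$.

If $M=\RP$, let $W$ be the complement of a point of $D$ and of the core $z=0$ of the band. We identify $W$ with $(\bbR/2\pi\bbZ)\times\bbR$ using coordinates $(\theta,y)$, such that $\{y\ge1\}\subset D$, the band corresponds to $y\le0$, and $y$ is a function of $|z|$ there. Set $x=\theta-y$ and $N=\{|y|\le1\}$. Let $O$ be the disk formed by $\{y>1\}$ and the removed point.

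Condition (\ref{exit}) holds in all cases.

\smallskip
\emph{Step 2: the connection on $W$.} Unless $M=\RP$, set $\xi^t=\xi$ and $\hat v^t=0$.

For $\RP$, the form $\xi$ is closed on $\{y<0\}$. Let $2\pi m$ be its period, let $\bar b$ be the mean value of $b$, and set $\mu=m-\bar b/t$. The closed form $\mu\,dx+t^{-1}b\,d\theta$ has the same period. So we may obtain $\xi^t$ by adding to $\xi$ an exact form supported in $\{y<0\}$, and choose $\hat v^t$ supported there as well, in such a way that
\begin{equation}\label{end}
\xi^t=\mu\,dx+t^{-1}b\,d\theta,\qquad\hat v^t=b/t-\mu\qquad\text{for }y\le-1.
\end{equation}

From now on $\xi$ and $\hat v$ denote the values at $1/t=0$. Put
\[
U_0=-\tfrac12\rho_{22}-\tfrac14\partial_y\xi_2,\qquad Q=\rho_{12}+\tfrac12\partial_x\xi_2.
\]
Use Lemma~\ref{transp} to solve $w_y=\rho_{11}+2U_0-\hat v_y$ on $N$, and set $v^t=\hat v^t+w$. Choose a function $\varphi\ge0$ with compact support in $D$, equal to $1$ on $O$. For a constant $K>0$, let $U=U_0-\ve K\varphi/2$. Then (\ref{lim}) becomes
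\[
r=\rho+\ve K\varphi\,g+e\,dx^2,\qquad e=v_y-\rho_{11}-2U_0.
\]
The function $e$ vanishes on $N$, is bounded on $O\cap W$, and does not depend on $K$. We fix $K$ greater than the supremum of $|e|$ over $O\cap W$, so that $r-\rho$ is $\ve$-definite there.

In the case of $\RP$, on the set $\{y<-1\}$ we have $U=-b/2$, $Q=b$, $w=0$ and $r=\rho$. By (\ref{end}), the connection (\ref{fam}) is given there by
\begin{equation}\label{moeb}
a=t-\mu+b/t,\quad c=t,\quad\gamma=t+b/t,\quad p=\mu,\quad q=b/t.
\end{equation}
As $b$ is a function of $x+y$, (\ref{four}) shows that all four components of its Ricci tensor equal $b$. Thus, $\Ric=\rho$ on this set.

In all cases, on $(O\cap W)\smallsetminus N'$ the connection (\ref{fam}) has
\begin{equation}\label{const}
a=t,\quad c=t-\frac{\ve K}{2t},\quad\gamma=t+\frac{\ve K}{2t},\quad p=q=0,
\end{equation}
and its Ricci tensor is $\ve$-definite for large $t$. We now apply Lemma~\ref{corr}. For large $t$ it yields a torsionfree connection on $W$ such that $\Ric-\rho$ is symmetric, equals $\ve K\varphi g$ outside $O$, and is $\ve$-definite on $O\cap W$.

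It remains to deal with $M\smallsetminus W$. Near the removed points the connection is given by (\ref{const}), and $\rho=0$. We may therefore replace a small punctured disk about each of them by any disk carrying a connection with symmetric $\ve$-semidefinite Ricci tensor, provided that the two connections agree near the boundary.

\smallskip
\emph{Step 3: the removed points for $\chi<0$.} Here $\ve=-1$. In the coordinates $(X,Y)=(tx,ty)$, the connection (\ref{const}) equals $\nabla^0+sB$, with $s=K/(2t^2)$. The connection $\nabla^0$ has $a=c=\gamma=1$ and $p=q=0$, and is flat by (\ref{four}). The tensor $B$ is traceless, symmetric and independent of $t$, and (\ref{four}) gives $\dv B=-2(dX^2+dY^2)$ relative to $\nabla^0$.

Near a zero, our surface is a $k$-fold branched cover of a neighborhood of the origin in the $(X,Y)$ plane. Using affine coordinates for $\nabla^0$, we identify the lift of $\nabla^0$ with the Levi-Civita connection of a Euclidean cone of angle $2\pi k$. Round off the tip by a rescaled metric $d\varrho^2+j(\varrho)^2d\phi^2$, where $j$ is smooth and odd, and
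\[
j'(0)=1,\qquad j'''(0)>0,\qquad j''>0\ \text{ on }(0,1),\qquad j'=k\ \text{ on }[1,\infty).
\]
We obtain a compact disk, independent of $t$, with a connection $\nabla^1$. Its Ricci tensor is negative definite on an open subdisk, and $\nabla^1=\nabla^0$ on the complementary compact annulus.

Extend $B$ from the annulus to a traceless symmetric tensor on the disk. Then
\[
\Ric(\nabla^1+sB)=\Ric(\nabla^1)+s\dv B-s^2B\cdot B.
\]
Here $\Ric(\nabla^1)\le0$ everywhere, $\dv B<0$ on an open neighborhood of the annulus, and $\Ric(\nabla^1)<0$ on the compact complement of that neighborhood. So the sum is negative definite for small $s>0$, that is, for large $t$. For large $t$ the disk being replaced also lies in $O\smallsetminus N'$.

\smallskip
\emph{Step 4: the removed points for $\chi>0$.} Here $\ve=1$. Suppose that $p=q=0$ and $a,c,\gamma$ depend only on $y$. If $E>0$ satisfies $E'=(\gamma-c)E$, then (\ref{four}) gives
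\[
\Ric=E^{-1}(aE)'\,dx^2-E\,(c/E)'\,dy^2.
\]
The three functions $E>0$, $aE$ and $c/E$ can be prescribed freely. The Euclidean plane, with polar angle $x$ and radius $|y-y_0|$, has $a=y_0-y$, $c=1/(y-y_0)$ and $\gamma=0$. Thus, $E=E_0/|y-y_0|$ for an arbitrary constant $E_0>0$, and
\[
(aE,\,c/E)=(E_0,\,-1/E_0)\ \text{ if }y<y_0,\qquad(aE,\,c/E)=(-E_0,\,1/E_0)\ \text{ if }y>y_0.
\]
For (\ref{const}), $aE$ is positive and increasing, while $c/E$ is positive and decreasing. At the upper end of the cylinder we continue these two functions monotonically to the first pair of constants, with $E_0$ large. At the lower end, in the case of $S^2$, we continue them backward to the second pair, with $E_0$ small. Interpolating $E$ arbitrarily, we obtain smooth caps with $\Ric\ge0$.

\smallskip
\emph{Step 5: the core of the M\"obius band.} Let $\omega=2t-\mu$, which is positive for large $t$. In the coordinates $\theta=x+y$ and $Z=e^{\omega y}$ we have $\partial_\theta=\partial_x$ and $\omega Z\partial_Z=\partial_y-\partial_x$. The only components of (\ref{moeb}) that may be nonzero are then
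\[
\Gamma^\theta_{\theta\theta}=t+b/t,\qquad\Gamma^Z_{\theta\theta}=\omega\,(t-\mu+b/t)\,Z,\qquad\Gamma^Z_{\theta Z}=\Gamma^Z_{Z\theta}=\mu-t.
\]
They are smooth across $Z=0$ and, as $b$ has period $\pi$, they define a connection invariant under $(\theta,Z)\mapsto(\theta+\pi,-Z)$. Hence the connection extends to a M\"obius band with the coordinates $(\theta,Z)$. We identify this band with the original one by a diffeomorphism that preserves $\theta$ and is the identity for $y\ge-1$. Such a diffeomorphism preserves $\rho=b\,d\theta^2$, which completes the proof.
\end{proof}

\begin{thm}\label{clsrf}
On a closed surface, {\rm(a)} and {\rm(b)} imply that {\rm(\ref{ric})} has a torsionfree solution.
\end{thm}

\begin{proof}
Suppose first that $\rho$ is not skew-symmetric. By (b), we can choose $\ve$ with $\ve\chi\ge0$ and $\ve\rho(v,v)>0$ for some $v$. We will show that $\rho\in\cR$.

Take coordinates in which $v=\partial_y$ at the base point of $v$. For $X=f\partial_y$, with $f$ large at that point, $\rho+\rho(X,X)\,dx^2$ is $\ve$-definite there. By Lemma~\ref{shear}, we may thus assume that $\rho$ is $\ve$-definite on a small coordinate disk $\{|z|<1\}$. If $M=\RP$, we also fix a M\"obius band $\{|z|<1\}$ disjoint from this disk.

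Let $\kappa$ be a nondecreasing function, equal to $0$ on $[0,1/2]$ and to $1$ near $1$. Define diffeomorphisms $F_\lambda$ of $M$ by
\[
z\mapsto[(1-1/\lambda)\,\kappa(|z|)+1/\lambda]\,z
\]
in the disk and in the band (where $\theta$ is kept fixed), and by the identity elsewhere. They converge in $C^\infty$ to a mapping $F$. The tensor $F^*\rho$ satisfies the hypotheses of Lemma~\ref{model}, with $D$ the subdisk $\{|z|<1/3\}$.

Lemma~\ref{model} yields a connection with the Ricci tensor $F^*\rho+\sigma$. By Lemma~\ref{generic}, a small change inside the open set where $\sigma$ is definite makes the connection regular, while preserving the properties of $\sigma$. Thus, $F^*\rho+\sigma\in\cR$. If $\rho-\rho^*=d\tau$, Corollary~\ref{weak} applies with $\tau_\lambda=F_\lambda^*\tau-F^*\tau$, and gives $F_\lambda^*\rho+\sigma\in\cR$ for large $\lambda$. As $F_\lambda^*\rho$ is $\ve$-definite on $D$, Lemma~\ref{semi} shows that $F_\lambda^*\rho\in\cR$. Hence $\rho\in\cR$.

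Now let $\rho$ be skew-symmetric, so that $\chi=0$ by (b). Then $M$ is $\bbR^2/\bbZ^2$, or its quotient by $\iota(x,y)=(-x,y+1/2)$. We work on the torus, in linear local coordinates with $\partial_1=\partial_y+\sqrt2\,\partial_x$ and $\partial_2=\partial_y-\sqrt2\,\partial_x$. By (a), $\rho_{12}$ has mean value $0$. The operator $\partial_1\partial_2$ multiplies each nonconstant Fourier mode by $4\pi^2$ times a nonzero integer. So there is a unique smooth $f$ of mean value $0$ with $\partial_1\partial_2f=-\rho_{12}$.

We use Derdzinski's version \cite[Theorem 6.1]{De} of Wong's normal form \cite{Wo}: let $\Gamma^1_{11}=-\partial_1f$ and $\Gamma^2_{22}=\partial_2f$, the other components being $0$. By (\ref{four}), this connection has the Ricci tensor $\rho$. If $\rho$ is $\iota$-invariant, then $\rho_{12}\circ\iota=-\rho_{12}$, since $\iota$ interchanges $\partial_1$ and $\partial_2$. By uniqueness, $f\circ\iota=-f$, and so the connection descends to the Klein bottle.
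\end{proof}

\section{Connections with torsion in higher dimensions}\label{tors}

Section~\ref{nec} and Theorems~\ref{noncpt}, \ref{highdim} and \ref{clsrf} prove all of Theorem~\ref{main} except its last sentence, which is the next result.

\begin{thm}
If $n\ge3$, equation {\rm(\ref{ric})} has a solution for every $2$-tensor $\rho$.
\end{thm}

\begin{proof}
Let $M$ be noncompact. For an adapted connection on $Y\times I$, possibly with torsion, (\ref{coord}) gives
\begin{align*}
\Ric_{nk}&=-\partial_y\Gamma^b_{bk}+\partial_b\Gamma^b_{nk}+\Gamma^b_{bs}\Gamma^s_{nk}-\Gamma^b_{ne}\Gamma^e_{bk},\\
\Ric_{ak}&=\partial_y\Gamma^n_{ak}+\Gamma^i_{is}\Gamma^s_{ak}-\Gamma^i_{as}\Gamma^s_{ik}+\partial_b\Gamma^b_{ak}-\partial_a\Gamma^i_{ik},
\end{align*}
where $i,k,s$ range over $1,\dots,n$. Starting from any adapted $\nabla'$, add $\delta^b_a\eta_k$ to $\Gamma^b_{ak}$ and $H_{ak}$ to $\Gamma^n_{ak}$, with $\eta$ and $H$ vanishing at $y=0$. The first line yields linear ordinary differential equations for $\eta$, and the second then yields such equations for $H$. So Lemma~\ref{ode} holds for arbitrary $\rho$ if torsion is allowed and the claims involving $f$ are dropped. The proof of Theorem~\ref{noncpt} applies with $f$ omitted.

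Let $M$ be closed. Take the Levi-Civita connection of a metric with constant curvature $1$ near some point. As $n\ge3$, no nonzero bivector density at this point is annihilated by all the operators $R(u,w)$. This property is open in the $C^1$ topology, and so Lemma~\ref{generic} provides a regular torsionfree $\nabla$ that still has it.

We now view $\dv$ as an operator from all traceless $(1,2)$-tensors to all $2$-tensors. Its adjoint again has an injective symbol, and the kernel of the adjoint is given by $\nabla_iS^{jk}=\delta^j_iw^k$. The symmetric part of such an $S$ satisfies (\ref{adj}), and hence vanishes. This gives $w=0$, so that $S$ is a parallel bivector density, and $S=0$. Consequently, Lemma~\ref{pert} and its proof remain valid for this $\nabla$ with the word `symmetric' deleted.

Finally, $\Ric(\nabla)-\rho$ is a finite sum of terms $dx^1\otimes\beta$, each with a $1$-form $\beta$ compactly supported in a chart. For each term, let $A$ have the components $A^2_{13}=f$ and $A^3_{2k}=\beta_k$, all others being $0$, where $f$ is a cutoff function equal to $1$ on the support of $\beta$. Then $\tr A=0$, $dx^1\circ A=0$ and $A\cdot A=dx^1\otimes\beta$. Using these tensors as the $A^{(l)}$, we conclude as in the proof of Theorem~\ref{highdim}.
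\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} N. Bla\v zi\'c and N. Bokan, \emph{Compact Riemann surfaces with the skew-symmetric Ricci tensor}, Izv. Vyssh. Uchebn. Zaved. Mat. (1994), no. 9, 8--12.

\bibitem{De} A. Derdzinski, \emph{Connections with skew-symmetric Ricci tensor on surfaces}, Results Math. \textbf{52} (2008), 223--245; arXiv:0802.0163.

\bibitem{DT} D. DeTurck, \emph{Existence of metrics with prescribed Ricci curvature: local theory}, Invent. Math. \textbf{65} (1981), 179--207.

\bibitem{DK} Z. Du\v sek and O. Kowalski, \emph{How many are affine connections with torsion}, Arch. Math. (Brno) \textbf{50} (2014), 257--264.

\bibitem{EM} M. Eastwood and V. Matveev, \emph{Metric connections in projective differential geometry}, in: Symmetries and Overdetermined Systems of Partial Differential Equations, IMA Vol. Math. Appl. \textbf{144}, Springer, 2008, 339--350.

\bibitem{Ga} J. Gasqui, \emph{Connexions \`a courbure de Ricci donn\'ee}, Math. Z. \textbf{168} (1979), 167--179.

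\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{KW} J. L. Kazdan and F. W. Warner, \emph{A direct approach to the determination of Gaussian and scalar curvature functions}, Invent. Math. \textbf{28} (1975), 227--230.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{Mi} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem{OM} B. Opozda and W. M. Mikulski, \emph{The Cauchy--Kowalevski theorem applied for counting connections with a prescribed Ricci tensor}, Turkish J. Math. \textbf{42} (2018), 528--536; see also arXiv:1605.06248.

\bibitem{Ph} A. Phillips, \emph{Submersions of open manifolds}, Topology \textbf{6} (1967), 171--206.

\bibitem{Se} P. Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. IV}, arXiv:1709.06018.

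\bibitem{Wo} Y.-C. Wong, \emph{Two dimensional linear connexions with zero torsion and recurrent curvature}, Monatsh. Math. \textbf{68} (1964), 175--184.

\end{thebibliography}

\end{document}
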